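# The false discovery rate of the Benjamini–Hochberg procedure under local dependence and limited independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg (BH) procedure is routinely applied to $p$-values that are dependent in small groups, yet its largest possible false discovery rate (FDR) in this setting has remained unknown. When each $p$-value depends on at most $D-1$ others, the available upper and lower bounds on the inflation grow like $D$ and $\log D$, respectively. We close this gap. With $n$ hypotheses, level $\alpha$ and $M=\min(n,D/\alpha)$, the worst-case FDR is asymptotic to $\alpha\{1+(D-1)(1-M^{-1/(D-1)})\}$ whenever $M\to\infty$ and this quantity tends to zero. For large $n$ and bounded $\alpha\log^2D$, we determine the inflation factor up to an additive constant. We also treat $d$-wise independent $p$-values. For every fixed $d\ge2$, the worst-case FDR over $n$ is asymptotic to $\alpha\log(1/\alpha)$ as $\alpha\to0$. For every fixed $\alpha$, it converges to exactly $2\alpha-\alpha^2$ as $d\to\infty$.

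## 1. Introduction

The procedure of Benjamini and Hochberg (1995) controls the FDR at $\alpha$ when the $p$-values are independent. Under arbitrary dependence, the guarantee weakens to $\alpha h_n$, where $h_n=\sum_{k=1}^n1/k$ [Benjamini and Yekutieli (2001)], and this bound is attained when it is at most one [Guo and Rao (2008)]. Many applications lie between these extremes. A genetic marker, for instance, may be related in an unknown way to nearby markers and be independent of distant ones. Asymptotic results such as those of Storey, Taylor and Siegmund (2004) support using the BH procedure under such local dependence, but they do not bound its FDR in finite samples.

The closest earlier work is that of Nguyen and Fithian (2025). They construct FDR controlling procedures from a known dependency graph, and they bound the FDR of the unmodified BH procedure from both sides. For large $n$, their upper bound is linear in the neighborhood size $D$ and their lower bound is logarithmic. Guo and Sarkar (2016) modify the BH procedure for known independent blocks.

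Bounds free of $n$ are available under other assumptions. Su (2018) obtains $\alpha\log(e/\alpha)$ when the null $p$-values are jointly independent or positively regression dependent. Chi, Ramdas and Wang (2025) treat negative dependence imposed on subsets of every size. For Gaussian statistics, Dobriban (2026) and Lei (2026) show that the nominal level can be exceeded, while Shang and Guo (2026) and Wei (2026) give upper bounds.

Our main goal is to find the worst-case FDR under local dependence. Neither $D$ nor $\log D$ describes it in general. The inflation factor tends to $D$ as $\alpha\to0$ with $D$ fixed, whereas over a wide range of larger $D$ it equals
$$\log(D/\alpha)-\log\log(D/\alpha)+O(1).$$
We then consider another standard weakening of independence, in which every $d$ of the $p$-values are independent, and show that no fixed $d$ restores FDR control.

The upper bounds build on an idea that Guo, He and Sarkar (2014, Section 3.2.2) used for tail probabilities of the false discovery proportion. They bound the error in terms of the null $p$-values alone and split the bound at a rank $K$, using marginal distributions below $K$ and pairwise distributions above it. We apply this split to the FDR and center the counts before using the pairwise distributions. Centering makes the contribution of large ranks summable, so that $n$ can be replaced by $D/\alpha$.

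Section 2 sets out the notation and assumptions. Section 3 develops the upper bounds (Section 3.1) and determines the worst cases under local dependence (Section 3.2) and $d$-wise independence (Section 3.3). Section 4 evaluates some of the bounds, and Section 5 says what remains open. The supporting lemmas are proved in the Appendix.

## 2. Preliminaries

Let $P_1,\ldots,P_n$ be the $p$-values, with ordered values $P_{(1)}\le\cdots\le P_{(n)}$. Let $I_0$ index the $n_0$ true null hypotheses, and put
$$\pi_0=n_0/n,\qquad S(t)=\sum_{i\in I_0}I(P_i\le t).$$

Given critical values $\alpha_1\le\cdots\le\alpha_n$, the stepup procedure makes $R=\max\{k:P_{(k)}\le\alpha_k\}$ rejections, with $R=0$ if there is no such $k$. If $R\ge1$, exactly $R$ of the $p$-values are at most $\alpha_R$, and the false discovery proportion is $\mathrm{FDP}=S(\alpha_R)/R$. Otherwise $\mathrm{FDP}=0$. The FDR is $E(\mathrm{FDP})$. The BH procedure at level $\alpha\in(0,1)$ has the critical values $t_k=k\alpha/n$.

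The marginal distributions of the nonnull $p$-values are unrestricted. The following is assumed throughout.

**Assumption 1.** $\Pr(P_i\le t)\le t$ for all $i\in I_0$ and $t>0$.

For an integer $1\le D\le n$, or an integer $d\ge2$, we consider three dependence conditions.

**Assumption 2.** $\operatorname{Var}S(t)\le Dnt$ for all $t>0$.

**Assumption 3(a)** (Local dependence). There is an undirected graph on $\{1,\ldots,n\}$ in which each set $N_i$, consisting of $i$ and its neighbors, has at most $D$ elements. For each $i\in I_0$, $P_i$ is independent of $(P_j:j\notin N_i)$.

**Assumption 3(b)** ($d$-wise independence). Every collection of at most $d$ of the $p$-values is independent.

Assumption 2 involves only marginal and pairwise null distributions. Each covariance in $\operatorname{Var}S(t)$ is at most $t$, so Assumption 3(a) implies Assumption 2, and Assumption 3(b) implies it with $D=1$. Independent blocks of size at most $D$ satisfy Assumption 3(a).

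Write $F_{\rm loc}(n,D,\alpha)$ and $F_{\rm ind}(n,d,\alpha)$ for the supremum of the FDR of the BH procedure under Assumptions 3(a) and 3(b), respectively. The suprema are over $I_0$ and the joint distribution.

For $x\ge1$, define $\Psi_1(x)=1$ and, for $D\ge2$,
$$\Psi_D(x)=1+(D-1)\bigl(1-x^{-1/(D-1)}\bigr)=1+\int_0^{\log x}e^{-y/(D-1)}\,dy .$$
This function is nondecreasing in $D$ and $x$, concave in $\log x$, and tends to $D$ as $x\to\infty$. For $D\ge2$,
$$1+\log x-\frac{\log^2x}{2(D-1)}\le\Psi_D(x)\le\min\{D,\,1+\log x\}.\tag{1}$$

We also need the identity of Simes (1986). For independent $U(0,1)$ variables $U_1,\ldots,U_N$ and $c>0$,
$$\Pr\{U_{(m)}\le mc\text{ for some }m\}=\min(1,Nc).\tag{2}$$

## 3. Main results

### 3.1. Bounds based on marginal and pairwise null distributions

We split the FDR according to whether $R\le K$ or $R>K$, for a real $K\ge1$. The first lemma handles small ranks. Part (i) is the argument of Benjamini and Yekutieli (2001), stopped at $K$. Part (ii) conditions on the nonneighbors, as Nguyen and Fithian (2025) do.

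**Lemma 3.1.** *Consider a stepup procedure with $\alpha_k\le ka/n$ for $k\le K$. For $i\in I_0$, let $X_i=I(P_i\le\alpha_R)/R$ if $1\le R\le K$, and $X_i=0$ otherwise.*

*(i) $E(X_i)\le(a/n)(1+\log K)$.*

*(ii) Under Assumption 3(a), $E(X_i\mid P_j,\ j\notin N_i)\le(a/n)\Psi_D(K)$.*

The second lemma handles large ranks through the pairwise distributions.

**Lemma 3.2.** *Let Assumption 2 hold, and let $a>0$ and $\theta>1$. There is a random variable $Z_K\ge0$ such that*
$$\frac{S(ka/n)}k\le\theta(a+Z_K)\quad\text{for all }k>K,\qquad E(Z_K^2)\le\frac{Da}{K(\theta-1)}.$$

Consider the critical values $ka_1/n$ for $k\le K$ and $ka_2/n$ for $k>K$, where $a_1\le a_2$. Since $\mathrm{FDP}\cdot I(R\le K)=\sum_{i\in I_0}X_i$, the two lemmas give
$$\mathrm{FDR}\le a_1(1+\log K)+\theta a_2+\theta\sqrt{\frac{Da_2}{K(\theta-1)}}.\tag{3}$$
Under Assumption 3(a), $1+\log K$ can be replaced by $\Psi_D(K)$. If $K\ge n$, the last two terms can be dropped.

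Now take $a_1=a_2=\alpha$ and $\theta=2$, with either $K=D/\alpha$ or $K=n$. This yields our first result.

**Theorem 3.1.** *Let $M=\min(n,D/\alpha)$. Under Assumption 2, the BH procedure has $\mathrm{FDR}\le\alpha(\log M+5)$. Moreover,*
$$F_{\rm loc}(n,D,\alpha)\le\alpha\min\{D,\ \Psi_D(M)+4\}.$$

**Remark 3.1.** Inequality (3) also provides procedures that require only $D$, and not the graph. For $0<\varepsilon\le1/2$, take
$$K=\frac{100D}{\alpha\varepsilon^3},\qquad a_1=\frac{\varepsilon\alpha}{2(1+\log K)},\qquad a_2=(1-\varepsilon)\alpha,\qquad\theta=1+\frac\varepsilon4 .$$
The three terms in (3) are at most $\varepsilon\alpha/2$, $(1-3\varepsilon/4)\alpha$ and $\varepsilon\alpha/4$. This procedure therefore controls the FDR at $\alpha$ under Assumption 2. Beyond a rank that is free of $n$, its critical values are $1-\varepsilon$ times those of the BH procedure.

### 3.2. The worst case under local dependence

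For integers $0=k_0<k_1<\cdots<k_b$, put
$$A=\sum_{j=1}^b\frac{k_j-k_{j-1}}{k_j},\qquad\Lambda=\sum_{j=1}^b\frac{k_j-k_{j-1}}{j}.\tag{4}$$

Our lower bounds place the nonnull $p$-values so that $j$ small null $p$-values from one block produce exactly $k_j$ rejections. With $k_j=j$, each block follows the classical harmonic construction [Hommel (1983), Guo and Rao (2008)]. The additional inflation comes from letting $k_j$ grow geometrically.

**Lemma 3.3.** *If $k_b\le n$, there is a distribution with independent blocks of size at most $b$ and uniform null $p$-values for which the BH procedure has*
$$\mathrm{FDR}\ge\alpha A\Bigl(1-\frac{k_b}n-\alpha\Lambda-\frac\alpha{1-\alpha}\Bigr).$$

**Lemma 3.4.** *Let $b\ge2$, $x\ge1$ and $k_j=j-1+\lfloor x^{(j-1)/(b-1)}\rfloor$ for $1\le j\le b$. Then*
$$k_b\le b+x,\qquad A\ge\Psi_b(x)-2,\qquad\Lambda\le2h_b+3x/b.$$
*For fixed $b$, $A\to b$ as $x\to\infty$.*

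#### 3.2.1. A large number of hypotheses

Let $\kappa\ge1$ be the unique solution of $\kappa\Psi_D(\kappa)=D/\alpha$, and put $\psi=\Psi_D(\kappa)$.

**Theorem 3.2.** *For all $D\ge2$, $\alpha\in(0,1)$ and $n\ge D^3/\alpha$,*
$$\psi-6-4\alpha\psi h_D\ \le\ \frac{F_{\rm loc}(n,D,\alpha)}{\alpha}\ \le\ \psi+6 .$$
*The lower bound holds already for independent blocks.*

*Proof.* For the upper bound, we split at both $\kappa$ and $K=D/\alpha$. Let $B$ be the event that $P_{(k)}\le t_k$ for some $k\in(\kappa,K]$, and let $p=\Pr(B)$. Let $B_i$ be the event that, for some $k\in(\kappa,K]$, at least $k$ of the $p$-values outside $N_i$ are at most $t_k$.

On $B$, choose such a $k$ and $k$ indices whose $p$-values are at most $t_k$. At most $DK$ of the sets $N_i$ contain one of these indices, and $B_i$ occurs for every other $i$. Hence
$$\sum_{i=1}^n\Pr(B_i^c)\le n(1-p)+DK.$$
The event $B_i$ is determined by the $p$-values outside $N_i$, and it implies $R>\kappa$. Lemma 3.1(ii), applied at $\kappa$, therefore gives
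$$E\{\mathrm{FDP}\cdot I(R\le\kappa)\}\le\frac{\alpha\psi}n\sum_{i\in I_0}\Pr(B_i^c)\le\alpha(\psi-p\psi+1).\tag{5}$$
Here we used $\psi DK\le D^3/\alpha\le n$.

Next, $\{\kappa<R\le K\}\subseteq B$. Lemma 3.2 with $a=\alpha$ and $\theta=2$ gives
$$\mathrm{FDP}\cdot I(R>\kappa)\le2\alpha+2Z_\kappa I(B)+2Z_K,$$
where $E(Z_\kappa^2)\le\alpha^2\psi$ and $E(Z_K^2)\le\alpha^2$. By the Cauchy–Schwarz inequality,
$$E\{\mathrm{FDP}\cdot I(R>\kappa)\}\le\alpha\bigl(4+2\sqrt{p\psi}\bigr).\tag{6}$$
Adding (5) and (6), and using $2\sqrt y-y\le1$, proves the upper bound.

For the lower bound, put $\delta=4/\psi+4\alpha h_D$. The claim is $F_{\rm loc}/\alpha\ge\psi(1-\delta)-2$. We may assume $\delta<1$, which implies $\alpha<1/2$. Apply Lemma 3.4 with $b=D$ and $x=\kappa$. Then
$$\frac{k_b}n\le\frac{2D}{\alpha n}\le\frac1\psi,\qquad\alpha\Lambda\le2\alpha h_D+\frac3\psi,\qquad\frac\alpha{1-\alpha}\le2\alpha h_D .$$
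Lemma 3.3 now gives $F_{\rm loc}/\alpha\ge(\psi-2)(1-\delta)\ge\psi(1-\delta)-2$. $\square$

**Remark 3.2.** Since $\psi\le1+\log(D/\alpha)$, the term $\alpha\psi h_D$ is bounded whenever $\alpha\log^2D$ is bounded. The inflation factor is then $\psi+O(1)$. If also $D\ge\log^2(1/\alpha)$, then (1) gives $\psi+\log\psi=\log(D/\alpha)+O(1)$, and so
$$F_{\rm loc}(n,D,\alpha)=\alpha\{\log(D/\alpha)-\log\log(D/\alpha)+O(1)\}.$$

#### 3.2.2. An arbitrary number of hypotheses

To first order, the restriction on $n$ can be removed.

**Theorem 3.3.** *Let $n$, $D\le n$ and $\alpha$ vary so that $M=\min(n,D/\alpha)\to\infty$ and $\alpha\Psi_D(M)\to0$. Then*
$$F_{\rm loc}(n,D,\alpha)=\{1+o(1)\}\,\alpha\Psi_D(M).$$
*The same holds when the supremum is restricted to independent blocks of size at most $D$.*

*Proof.* By passing to subsequences, we may assume that $D$ is constant or $D\to\infty$. In the first case $\Psi_D(M)\to D$, and in the second $\Psi_D(M)\to\infty$. In both cases, Theorem 3.1 gives the upper bound.

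For $D=1$, the lower bound follows from (2). For $D\ge2$, apply Lemma 3.4 with
$$x=M/\log M,\qquad b=\min(D,\lfloor x\rfloor).$$
We have $k_b/n\le2/\log M\to0$, and $\alpha\to0$ because $\Psi_D\ge1$. By (A.2) in the Appendix, $h_b\le\Psi_b(b)\le\Psi_D(M)$, so $\alpha h_b\to0$. Also, $\alpha x/b$ is at most $1/\log M$ if $b=D$, and at most $2\alpha$ otherwise. Thus $\alpha\Lambda\to0$, and Lemma 3.3 gives $\mathrm{FDR}\ge\{1-o(1)\}\alpha A$.

It remains to show that $A\ge\{1-o(1)\}\Psi_D(M)$. If $D$ is constant, then $A\to D$. If $D\to\infty$ and $b=D$, concavity in $\log x$ gives
$$A\ge\frac{\log x}{\log M}\Psi_D(M)-2.$$
If $b=\lfloor x\rfloor<D$, then (1) gives $A\ge\log x-O(1)$ and $\Psi_D(M)\le1+\log M$. Since $\log x\sim\log M$, the claim holds in each case. $\square$

**Remark 3.3.** Theorem 3.3 recovers the factor $1$ at $D=1$ and the factor $\log n$ at $D=n$. Together with Theorem 3.1, it also identifies the local analog of the Benjamini–Yekutieli correction. The smallest $c$ for which the BH procedure at level $\alpha/c$ controls the FDR at $\alpha$ under Assumption 3(a), for all $n$ and $\alpha$, is exactly $c=D$.

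**Remark 3.4.** The condition $\alpha\Psi_D(M)\to0$ is necessary for $F_{\rm loc}\to0$. Indeed, (A.3) in the Appendix shows that $F_{\rm loc}\to0$ forces $\alpha\to0$ and $\alpha\log D\to0$. By (1), these imply $\alpha\Psi_D(M)\to0$.

### 3.3. The worst case under $d$-wise independence

Both constructions below have independent uniform null $p$-values. Given these, the nonnull $p$-values are $d$-wise independent, with marginal distributions that do not depend on the null $p$-values. Consequently, any $d$ nonnull $p$-values and all the null $p$-values are jointly independent, which is stronger than Assumption 3(b).

#### 3.3.1. Small levels

Su (2018) obtains inflation of order $\log(1/\alpha)$ by letting the nonnull $p$-values react to the null ones. We hide such a reaction from every set of $d$ coordinates by means of the classical parity construction.

**Theorem 3.4.** *There is an absolute constant $C$ such that, for $d\ge2$ and $M=\min(n,1/\alpha)\ge3$,*
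$$\log M-d\log2-3\log\log M-C\ \le\ \frac{F_{\rm ind}(n,d,\alpha)}\alpha\ \le\ \log M+5 .$$
*In particular, $F_{\rm ind}\sim\alpha\log M$ when $M\to\infty$ and $d=o(\log M)$.*

*Proof.* The upper bound is Theorem 3.1 with $D=1$. For the lower bound, we may assume that $M$ is large and $2^d\le M$. Put
$$r=d+1,\qquad G=\Bigl\lfloor\frac M{r\log M}\Bigr\rfloor,\qquad u=\lceil2^d\log M\rceil,\qquad K=Gr+1.$$

Take $G$ groups of $r$ nonnull hypotheses, and let the other $n-Gr$ hypotheses be null. Each member of group $g$ carries a bit. Its $p$-value is $t_{gr+1}$ if the bit is one and $t_{gr+2}$ if the bit is zero.

Let $w$ be the integer for which the smallest null $p$-value lies in $(t_{(w-1)r},t_{wr}]$. Call group $g$ *active* if $w\le g<w+u$. Given the null $p$-values, draw the groups independently. An active group is uniform over the strings with an even number of zeros, and any other group is uniform over those with an odd number. In either case, any $d$ of its bits are independent and fair. An active group consists entirely of ones with probability $2^{-d}$, and no other group ever does.

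For $2\le k\le K$, at most $k-2$ nonnull $p$-values are at most $t_k$, with one exception. If $k=gr+1$ and group $g$ consists entirely of ones, this count is $k-1$.

Fix $1\le w\le G-u$. Let $E_w$ be the event that

- one null $p$-value lies in $(t_{(w-1)r},t_{wr}]$ and the others exceed $t_K$;
- for every $m\ge1$, fewer than $m$ of those others are at most $t_{K+m}$.

Applying (2) on $(t_K,1]$, we get
$$\Pr(E_w)\ge\pi_0r\alpha(1-K\alpha)\Bigl(1-\frac\alpha{1-\alpha}\Bigr)=r\alpha\{1-O(1/\log M)\}.$$

On $E_w$ we have $R\le K$. With conditional probability at least $1-(1-2^{-d})^u\ge1-1/M$, some active group consists entirely of ones. Then $R=gr+1$ for the last such group $g$, and exactly one true null hypothesis is rejected. Hence $\mathrm{FDP}\ge1/\{(w+u)r\}$.

The events $E_w$ are disjoint, so
$$\mathrm{FDR}\ge\alpha\{1-O(1/\log M)\}\sum_{w=1}^{G-u}\frac1{w+u}.$$
The sum, which may be empty, is at most $\log M$ and at least
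$$\log\frac{G+1}{u+1}\ge\log M-d\log2-3\log\log M-O(1).$$
This proves the lower bound. $\square$

**Remark 3.5.** The bound $\alpha(\log M+5)$ under Assumption 2 is therefore sharp to first order for every $D$, provided $M=\min(n,D/\alpha)\to\infty$ and $\alpha\log M\to0$. Along a subsequence, either $\log D=o(\log M)$ and Theorem 3.4 applies with $d=2$, or $D\ge M^c$ for some $c>0$ and Theorem 3.3 applies.

#### 3.3.2. A fixed level

We now fix $\alpha$ and let $d$ grow. The next lemma uses the connection between limited independence and the moment problem; see Benjamini, Gurel-Gurevich and Peled (2012).

**Lemma 3.5.** *For each $d$ there is $c_d>0$ with the following property. For every $s\ge1$ and all sufficiently large $r$, there are $r$ fair bits that are $d$-wise independent and whose sum is at least $r/2+s\sqrt r$ with probability at least $c_ds^{-d}$.*

**Theorem 3.5.** *For every $\alpha\in(0,1)$ and $d\ge2$, we have $\sup_nF_{\rm ind}(n,d,\alpha)\ge2\alpha-\alpha^2$. Moreover,*
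$$\lim_{d\to\infty}\ \sup_nF_{\rm ind}(n,d,\alpha)=2\alpha-\alpha^2 .$$

*Proof.* We begin with the lower bound. Fix $s\ge1$ and $L=\lceil s^{d+1}\rceil$. For a large integer $N$ and $1\le l\le L$, put
$$r_l=N^{3^l},\qquad k_l=\Bigl\lfloor\frac{r_l/2+s\sqrt{r_l}}{1-\alpha}\Bigr\rfloor,\qquad\delta_l=\frac{s\sqrt{r_l}}{3k_l},\qquad n=r_L^3.$$
Group $l$ has $r_l$ nonnull hypotheses, each carrying a bit. The $p$-value is $t_{k_l}$ if the bit is one, and $1$ otherwise. Let $T_l$ be the number of ones in group $l$. All other hypotheses are null. As $N\to\infty$,
$$\delta_l\to0,\qquad1-\pi_0=o(\delta_l),\qquad\sum_{j<l}r_j=o(\sqrt{r_l}).$$

Let $\mathcal A$ be the event that $S(t_k)\ge k$ for some $k\ge1$. By (2), $\Pr(\mathcal A)=\pi_0\alpha$. On $\mathcal A$, draw all bits independently and fairly. On $\mathcal A^c$, draw the groups independently from Lemma 3.5, with $2s$ in place of $s$.

Let $\mathcal G$ be the event that
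$$|S(t_k)/k-\alpha|\le\delta_l\qquad\text{for all }l\text{ and all }k_l\le k\le n.$$
The sequence $S(t_k)/k$ is a reverse martingale with mean $\pi_0\alpha$. The binomial variable $S(t_{k_l})$ has central moment of order $2d+2$ at most a constant times $k_l^{d+1}$. Doob's inequality thus gives $\Pr(\mathcal G^c)\le C'Ls^{-2d-2}$ for large $N$, where $C'$ depends only on $\alpha$ and $d$.

On $\mathcal A$, Hoeffding's inequality shows that $T_l\le r_l/2+s\sqrt{r_l}/3$ for all $l$, except with conditional probability at most $Le^{-2s^2/9}$. Suppose these inequalities and $\mathcal G$ hold. For $k_l\le k<k_{l+1}$, where $k_{L+1}=n+1$, and large $N$,
$$k-S(t_k)\ge k_l(1-\alpha-\delta_l)\ge\frac{r_l}2+\frac{2s\sqrt{r_l}}3-1>T_l+\sum_{j<l}r_j .$$
It follows that $1\le R<k_1$, so $\mathrm{FDP}=1$.

On $\mathcal A^c$, some $T_l$ is at least $r_l/2+2s\sqrt{r_l}$, except with conditional probability at most $\exp\{-c_d(2s)^{-d}L\}$. If this and $\mathcal G$ hold, then $T_l+S(t_{k_l})\ge k_l$. So $R\ge k_1$ and $\mathrm{FDP}=S(t_R)/R\ge\alpha-\delta_1$.

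All three exceptional probabilities vanish as $s\to\infty$. Letting first $N\to\infty$ and then $s\to\infty$ gives the lower bound $\alpha+(1-\alpha)\alpha$.

For the upper bound, fix an integer $K\ge1$ and take $d>K$. We may assume $n>d$, since otherwise the $p$-values are independent. Put
$$J_i=I(P_i\le t_K),\qquad J=\sum_{i=1}^nJ_i,\qquad\mu=E(J).$$
Let $Y$ be $I(J\le K)$ times the FDP of the stepup procedure with critical values $t_{\min(k,K)}$.

If the BH procedure has $R\le K$, then $J\le K$ and its FDP equals $Y$. If $R>K$, we use Lemma 3.2. Since $\max(Y,\alpha)\le\alpha+(1-\alpha)Y$, in both cases
$$\mathrm{FDP}\le\alpha+(1-\alpha)Y+(\theta-1)\alpha+\theta Z_K .$$
With $\theta=1+K^{-1/3}$, this gives
$$\mathrm{FDR}\le\alpha+(1-\alpha)E(Y)+3K^{-1/3}.\tag{7}$$

For $\mu>K$, Chebyshev's inequality gives $E(Y)\le\Pr(J\le K)\le\mu/(\mu-K)^2$. Thus $E(Y)\le\alpha$ whenever $\mu$ exceeds some $\mu_0=\mu_0(K,\alpha)$.

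For $\mu\le\mu_0$, we use the standard device of truncated inclusion–exclusion. Write $J_U=\prod_{i\in U}J_i$. Since $Y$ depends only on the $p$-values that are at most $t_K$,
$$Y=\sum_{|U|\le K}g_U\prod_{j\notin U}(1-J_j),$$
where $g_U$ is a function of $(P_i:i\in U)$ with $0\le g_U\le J_U$. Let $v$ be the largest even integer not exceeding $d-K$. With $W$ ranging over subsets of $U^c$, Bonferroni's inequalities give
$$\prod_{j\notin U}(1-J_j)\le\sum_{|W|\le v}(-1)^{|W|}J_W\le\prod_{j\notin U}(1-J_j)+\sum_{|W|=v+1}J_W .$$

Let $E^*$ denote expectation for independent $p$-values with the same marginals. Each $g_UJ_W$ with $|W|\le v$ involves at most $d$ coordinates, so it has the same mean under $E$ and $E^*$. Therefore
$$E(Y)\le E^*(Y)+e^{\mu_0}\frac{\mu_0^{v+1}}{(v+1)!}.$$
By Lemma 3.1(ii), applied with $D=1$ to all ranks, $E^*(Y)\le\alpha$. The last term tends to zero as $d\to\infty$, uniformly in $n$ and the distribution. Letting $d\to\infty$ and then $K\to\infty$ in (7) completes the proof. $\square$

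## 4. Numerical illustration

The table evaluates the bounds on $F_{\rm loc}/\alpha$ at $\alpha=0.01$ as $n\to\infty$. The lower bounds come from Lemma 3.3 with the displayed ranks, and the upper bounds from Theorem 3.1. No simulation is involved.

| $D$ | $k_1,\ldots,k_D$ | $h_D$ | Lower bound | Upper bound |
|---|---|---|---|---|
| 2 | 1, 10 | 1.50 | 1.77 | 2 |
| 5 | 1, 3, 8, 20, 50 | 2.28 | 3.01 | 5 |
| 10 | 1, 2, 4, 7, 11, 18, 28, 44, 68, 100 | 2.93 | 3.87 | 9.83 |

The inflation exceeds the harmonic number of the block size even for blocks of two. For $D=100$, the upper bound is $13.8$, whatever the value of $n$. The additive constants are not optimized, so the upper bounds for large $D$ improve on $h_n$ only when $n$ is large.

## 5. Concluding remarks

We have determined the worst-case FDR of the BH procedure under local dependence to first order whenever it tends to zero and $M\to\infty$. For large $n$ and bounded $\alpha\log^2D$, we have determined it to within $O(\alpha)$. Its exact value at a given $(n,D,\alpha)$ remains unknown. Our lower bounds choose the nonnull distributions freely, as the classical guarantee under independence allows. Shape restrictions on those distributions may lead to smaller worst cases.

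Under $d$-wise independence, we have identified the limits as $\alpha\to0$ and as $d\to\infty$. We have not found how fast $d$ must grow with $1/\alpha$ to keep the inflation bounded. Theorem 3.4 shows that $d\ge\{1-o(1)\}\log_2(1/\alpha)$ is necessary.

## Appendix

**Proof of Lemma 3.1.** Let $1\le l_1\le\cdots\le l_s\le K$ and $l_0=0$. The function $p\mapsto\max_jI(p\le l_ja/n)/l_j$ is nonincreasing, so Assumption 1 gives
$$E\Bigl\{\max_j\frac{I(P_i\le l_ja/n)}{l_j}\Bigr\}\le\frac an\sum_{j=1}^s\frac{l_j-l_{j-1}}{l_j}.\tag{A.1}$$
Taking $l_j=j$ for $j\le K$ proves (i).

If $s\le D$, repeat $l_s$ until the list has $D$ terms. For $D\ge2$, the arithmetic–geometric mean inequality gives
$$\sum_{j=1}^D\frac{l_j-l_{j-1}}{l_j}=D-\sum_{j=2}^D\frac{l_{j-1}}{l_j}\le D-(D-1)\Bigl(\frac{l_1}{l_D}\Bigr)^{1/(D-1)}\le\Psi_D(K).\tag{A.2}$$
For $D=1$, the sum equals $1=\Psi_1(K)$.

For (ii), condition on the $p$-values outside $N_i$. Let $O_k$ count those that are at most $\alpha_k$, and put
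$$l_j=\max\{1\le k\le n:O_k+j\ge k\},\qquad j=1,\ldots,D.$$
Suppose hypothesis $i$ is rejected and exactly $j$ members of $N_i$ are rejected. Then $O_R+j=R$, so $R\le l_j$. These $j$ $p$-values are at most $\alpha_R\le\alpha_{l_j}$, so at least $l_j$ $p$-values are at most $\alpha_{l_j}$. Hence $R=l_j$.

It follows that $X_i$ is bounded by the maximum in (A.1), taken over those $l_j$ that are at most $K$, and is zero if there are none. The conditioning does not change the distribution of $P_i$, so (A.1) and (A.2) prove (ii). $\square$

**Proof of Lemma 3.2.** Put $x_j=K\theta^j$ and
$$\Delta_j=\frac{S(x_ja/n)-E\{S(x_ja/n)\}}{x_j},\qquad Z_K=\Bigl(\sum_{j\ge1}\Delta_j^2\Bigr)^{1/2}.$$
Assumption 2 gives $E(\Delta_j^2)\le Da/x_j$, and summing gives the bound on $E(Z_K^2)$. If $x_{j-1}<k\le x_j$, then
$$\frac{S(ka/n)}k\le\theta\,\frac{S(x_ja/n)}{x_j}\le\theta(a+\Delta_j)\le\theta(a+Z_K).\qquad\square$$

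**Proof of Lemma 3.3.** We may assume that the stated bound is positive. Write $K=k_b$. Take $B=\lfloor(n-K+b)/b\rfloor$ independent blocks of $b$ null hypotheses, so that $\pi_0\ge1-K/n$. For each $j$, set $k_j-k_{j-1}-1$ nonnull $p$-values equal to $t_{k_j}$. This uses $K-b$ hypotheses. Any remaining hypotheses are nonnull with $p$-value $1$.

Give each block the type $j\in\{1,\ldots,b\}$ with probability
$$q_j=\frac{b\alpha(k_j-k_{j-1})}{nj},$$
and the type $0$ otherwise. This is possible because $q=\sum_jq_j$ satisfies $Bq=\pi_0\alpha\Lambda<1$.

In a block of type $j\ge1$, choose $j$ members uniformly at random and give them uniform $p$-values on $(t_{k_{j-1}},t_{k_j}]$. All other null $p$-values are uniform on $(t_K,1]$. These draws are independent given the types and the chosen members. A null $p$-value falls in the $j$th interval with probability $q_jj/b$, which is the length of that interval. It is therefore uniform on $(0,1)$.

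Suppose one block has type $j\ge1$ and all others have type $0$. Exactly $k_j$ $p$-values are then at most $t_{k_j}$, and $j$ of them are null. For $k_j<k\le K$, let $l\ge j$ be the largest index with $k_l\le k$. The number of $p$-values at most $t_k$ is $k_l-l+j$, which is less than $k$.

For $R=K+m$ with $m\ge1$, at least $m$ of the null $p$-values in $(t_K,1]$ must be at most $t_{K+m}$. By (2), this happens for some $m$ with conditional probability at most $\alpha/(1-t_K)\le\alpha/(1-\alpha)$. Otherwise $R=k_j$ and $\mathrm{FDP}=j/k_j$. Hence
$$\mathrm{FDR}\ge\Bigl(1-\frac\alpha{1-\alpha}\Bigr)(1-q)^{B-1}\sum_{j=1}^bBq_j\frac j{k_j}\ge\Bigl(1-\frac\alpha{1-\alpha}\Bigr)(1-\alpha\Lambda)\,\pi_0\alpha A,$$
which implies the lemma. $\square$

The construction itself requires only $q\le1$. With $b=\lfloor\sqrt D\rfloor$ and $k_j=j$, we have $q\le b^2/n\le1$ and $\pi_0\ge1/2$. In this case $\mathrm{FDP}=1$ whenever some block has a nonzero type. This gives the bound used in Remark 3.4, which is of the kind obtained by Nguyen and Fithian (2025):
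$$F_{\rm loc}(n,D,\alpha)\ge1-\exp\bigl(-\alpha h_{\lfloor\sqrt D\rfloor}/2\bigr).\tag{A.3}$$

**Proof of Lemma 3.4.** The $k_j$ are strictly increasing, with $k_1=1$ and $x\le k_b\le b+x$. For fixed $b$, each ratio $k_{j-1}/k_j$ tends to zero as $x\to\infty$, so $A\to b$.

Put $\beta=(\log x)/(b-1)$ and $\phi(y)=\int_0^1e^{-uy}\,du$. For $j\ge2$, let $y_j=\log(k_j/k_{j-1})$. Since $k_j\le e^\beta(k_{j-1}+2)$, we have $y_j\le\beta+\log(1+2/k_{j-1})$, and hence $\phi(\beta)\le(1+2/k_{j-1})\phi(y_j)$. Multiplying by $y_j$ gives
$$\phi(\beta)y_j\le\Bigl(1-\frac{k_{j-1}}{k_j}\Bigr)+2\Bigl(\frac1{k_{j-1}}-\frac1{k_j}\Bigr).$$
Summing over $j\ge2$, we get
$$\Psi_b(x)-1=\phi(\beta)\log x\le\phi(\beta)\log k_b\le(A-1)+2,$$
which is the bound on $A$.

Summation by parts gives $\Lambda=\sum_jw_jk_j$, where $w_j=1/\{j(j+1)\}$ for $j<b$ and $w_b=1/b$. These weights satisfy $\sum_jw_jj=h_b$ and $\sum_jw_jj^2\le2b$. By the exponential series,
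$$k_j\le j+x^{j/b}-1\le j+(j/b)\log x+(j/b)^2x.$$
Thus $\Lambda\le h_b+h_b(\log x)/b+2x/b$. Finally, $\log x\le b+x/b$ and $h_b\le b$, so the middle term is at most $h_b+x/b$. $\square$

**Proof of Lemma 3.5.** Let $\nu$ be the law of $(T-r/2)/\sqrt r$, where $T$ is binomial with parameters $r$ and $1/2$. For large $r$, choose a support point $x_0\in[s,2s]$.

By the central limit theorem, the matrix $(\int_{[-1,1]}x^{i+j}\,d\nu)_{0\le i,j\le d}$ converges to a positive definite matrix. For large $r$, there is consequently a polynomial $f$ of degree at most $d$ with
$$\int_{[-1,1]}x^if(x)\,d\nu=x_0^i\quad(0\le i\le d),\qquad\max_{[-1,1]}|f|\le C_ds^d .$$
Put $\eta=1/(C_ds^d)$. Then
$$\nu'=\bigl(1-\eta fI_{[-1,1]}\bigr)\nu+\eta\,\delta_{x_0}$$
is a probability measure with the same first $d$ moments as $\nu$, and it gives mass at least $\eta$ to $x_0$.

Draw $T$ so that $(T-r/2)/\sqrt r$ has law $\nu'$, and place $T$ ones uniformly at random among $r$ positions. Any $j\le d$ specified bits are all ones with probability
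$$\frac{E\{T(T-1)\cdots(T-j+1)\}}{r(r-1)\cdots(r-j+1)}=2^{-j}.$$
By inclusion–exclusion, the bits are fair and $d$-wise independent. The lemma follows with $c_d=1/C_d$. $\square$
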